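\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Stochastic NLS with L\'evy noise: a short proof]{A short proof of global existence and uniqueness for stochastic nonlinear Schr\"odinger equations with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

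\begin{abstract}
We give a short proof of the theorem of Brze\'zniak, Liu and Zhu that the mass-subcritical nonlinear Schr\"odinger equation with nonlinear jump noise in Marcus form has a unique global, mass-preserving solution in $L^2(\RR^n)$. Truncating the amplitude in the nonlinearity gives a Lipschitz equation in a Hilbert space. A single deterministic inequality then yields uniform bounds, convergence and uniqueness. Neither a local theory nor stochastic integration in Banach spaces is needed. We also show that the moment of the initial datum used in the original proof, though absent from the original statement, is necessary for the $L^p(\Omega)$ bound on the Strichartz norm in the focusing case.

\medskip
\noindent\textbf{Keywords:} stochastic Schr\"odinger equation, Marcus integral, L\'evy noise, Strichartz estimates, amplitude truncation.

\noindent\textbf{AMS Subject Classification.} 60H15; 35Q55; 60G51.
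\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem in $L^2(\RR^n)$
\begin{equation}\label{NLS}
\begin{split}
\dd u(t)&=\ii\big[\Delta u(t)-\lambda|u(t)|^{2\sigma}u(t)\big]\dd t-\ii\sum_{j=1}^m g_j(u(t-))\diamond\dd L_j(t),\\
u(0)&=u_0 .
\end{split}
\end{equation}
Here $\lambda\in\RR$, $0<\sigma<2/n$, $L=(L_1,\dots,L_m)$ is a pure jump L\'evy process, and $\diamond$ is the canonical integral of Marcus \cite{Marcus}. For the coefficients $g_j$ considered below, a jump of $L$ rotates the phase of $u$ by an angle depending on $|u|$.

Without noise, global well-posedness in $L^2$ is due to Tsutsumi \cite{Tsutsumi}. For multiplicative Gaussian noise the $L^2$ theory was begun by de Bouard and Debussche \cite{BD}. It was extended by Barbu, R\"ockner and Zhang \cite{BRZ} through a rescaling, and by Hornung \cite{Hornung} through the stochastic Strichartz estimates of Brze\'zniak and Millet \cite{BM}. For jump noise, martingale solutions in the energy space were found in \cite{BH,BHM}. Brze\'zniak, Liu and Zhu \cite{BLZ} proved a Strichartz estimate for Poisson integrals and used it to solve \eqref{NLS} globally for all $0<\sigma<2/n$. Later papers treat additive jumps \cite{WZZ}, large deviations \cite{ZLZ} and an energy-critical equation \cite{LXYZ}.

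The proof in \cite{BLZ} follows the scheme of \cite{BD,Hornung}. The nonlinearity is multiplied by a cut-off function of the Strichartz norm accumulated so far. This path-dependent equation is solved on short intervals, the pieces are glued using shifted Poisson measures, and a maximal local solution is extracted. Conservation of mass is justified by a Yosida regularisation, and blow-up is excluded by a bootstrap along a sequence of stopping times. Recent work on related equations also truncates a norm and then continues a local solution. The accumulated norm is used in \cite{FKV,LXYZ}, and a spatial norm at each fixed time in \cite{SvW}.

We truncate the amplitude instead, replacing $|u|^{2\sigma}$ by $\min(|u|,k)^{2\sigma}$. The new equation is globally Lipschitz in $L^2$. Picard iteration solves it on the whole time interval, and It\^o's formula gives conservation of mass with no regularisation. To let $k\to\infty$ we work in $L^{2+4/n}_{t,x}$, the space of the \emph{critical} equation, and use
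\begin{equation}\label{split}
s^{2\sigma}\le h^{2\sigma}+h^{-\kappa}s^{4/n}\qquad(s\ge0,\ h>0),\qquad\text{where }\kappa=\tfrac4n-2\sigma>0 .
\end{equation}
So the nonlinearity behaves like a Lipschitz term plus an arbitrarily small multiple of the critical power. The uniform bound then follows by counting intervals along a fixed path, and one Gronwall argument gives both convergence and uniqueness. There is no gluing, no maximal solution and no restarting of stochastic integrals. The only outside results used are the deterministic Strichartz estimates, the moment inequality for Poisson integrals in a Hilbert space, and It\^o's formula for the squared norm.

The individual devices have precedents. Approximation of a nonlinearity by Lipschitz functions is classical, see \cite{Strauss}. For the construction of deterministic solutions as limits of Cauchy sequences of approximate solutions, see Hayashi \cite{Hayashi} and the references there. Splitting off a Lipschitz part goes back to Kato \cite{Kato} and is used for stochastic equations in \cite{SvW}. Dividing time into intervals of equal space-time norm is standard \cite{Tao}. The stochastic Strichartz estimate that we need is a special case of the one in \cite{BLZ}. We prove it from a scalar martingale inequality, as Fukuizumi, Killip and Vi\c{s}an \cite{FKV} do for Brownian motion. They also obtain conservation of mass from It\^o's formula for $e^{-\ii t\Delta}u$. Our contribution is to combine these devices so that the local theory is no longer needed.

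We shall prove the following theorem. Mild solutions are defined in Definition \ref{def}.

\begin{theorem}\label{main}
Let $T>0$, $\lambda\in\RR$, $0<\sigma<2/n$, and define $r,p,\beta$ by
\[
r=2\sigma+2,\qquad \frac2p=n\Big(\frac12-\frac1r\Big),\qquad \beta=\frac{4\sigma}{2-n\sigma}.
\]
Suppose that Assumption \ref{assumption} holds and $u_0\in L^p(\Omega,\cF_0;L^2(\RR^n))$.
\begin{enumerate}
\item[(i)] Equation \eqref{NLS} has a unique global mild solution $u$. Almost all its paths lie in $D(0,T;L^2(\RR^n))\cap L^p(0,T;L^r(\RR^n))$. Any mild solution on a stochastic interval $[0,\rho]$ coincides there with $u$.
\item[(ii)] Almost surely, $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for all $t\in[0,T]$.
\item[(iii)] With a constant $C$ independent of $u_0$,
\begin{equation}\label{moment}
\EE\Big[\|u\|^p_{L^p(0,T;L^r)}\,\Big|\,\cF_0\Big]\le C\big(\|u_0\|_{L^2}^p+\|u_0\|_{L^2}^{p+\beta}\big).
\end{equation}
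Consequently, if $\EE\|u_0\|_{L^2}^{p+\beta}<\infty$, for instance if $u_0$ is deterministic, then
\begin{equation}\label{class}
u\in L^p\big(\Omega;L^\infty(0,T;L^2(\RR^n))\cap L^p(0,T;L^r(\RR^n))\big).
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{BLZ}, with weaker hypotheses on the $g_j$ and with one necessary correction. That theorem asserts \eqref{class} assuming only $\EE\|u_0\|_{L^2}^p<\infty$. Its proof, however, uses $\EE\|u_0\|_{L^2}^{p+\beta}<\infty$, see the last display of Step 1 in \cite[Section 4]{BLZ}. Without this moment \eqref{class} is false in general: Proposition \ref{sharp} gives a counterexample for every $n$, $\sigma$ and $\lambda<0$. Whether the moment can be dropped when $\lambda>0$ is decided neither in \cite{BLZ} nor here. All the other assertions are proved under the original hypothesis on $u_0$.

Section 2 fixes the setting and proves the estimates for the noise. Section 3 solves the truncated equation and compares two levels of truncation. Section 4 contains the uniform bound, the proof of Theorem \ref{main} and the counterexample.

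\section{Notation and Strichartz estimates}

We work on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ with the usual conditions. It carries an $(\cF_t)$-Poisson random measure $N$ with intensity $\dd t\,\nu(\dd z)$ and compensated measure $\tilde N$. With $B=\{z\in\RR^m:0<|z|\le1\}$, we assume $\int_B|z|^2\nu(\dd z)<\infty$ and put $L(t)=\int_0^t\int_Bz\,\tilde N(\dd s,\dd z)$.

We write $S_t=e^{\ii t\Delta}$, $\|\cdot\|_a$ for the norm of $L^a=L^a(\RR^n;\CC)$, and $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,\dd x$. Put
\[
q=2+\frac4n,\qquad \mu=\|u_0\|_2,\qquad F(y)=\lambda|y|^{2\sigma}y .
\]
Since $p=\frac4n+\frac4{n\sigma}$, we have $2<r<q<p$. Also $\frac12-\frac1r=\frac qp\big(\frac12-\frac1q\big)$, so H\"older's inequality gives
\begin{equation}\label{interp}
\|f\|_r^p\le\|f\|_2^{p-q}\,\|f\|_q^q .
\end{equation}
For a compact interval $I$, let $D(I;L^2)$ be the space of c\`adl\`ag functions $I\to L^2$. We use the Banach space $X_I=D(I;L^2)\cap L^q(I\times\RR^n)$ and the notation
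\[
\|u\|_I=\|u\|_{L^q(I\times\RR^n)},\qquad \|u\|_{X_I}=\sup_{t\in I}\|u(t)\|_2+\|u\|_I,\qquad X_t=X_{[0,t]} .
\]
Constants $C,c$ may depend on $n,m,\sigma,\lambda,T,\nu$ and the $g_j$. Any further dependence is shown by a subscript.

\begin{assumption}\label{assumption}
For $1\le j\le m$ we have $g_j(y)=\tilde g_j(|y|^2)y$, where $\tilde g_j:[0,\infty)\to\RR$ is continuous, and $g_j:\CC\to\CC$ is Lipschitz with constant $\ell$.
\end{assumption}

In \cite{BLZ} it is also assumed that the $\tilde g_j$ are $C^1$ and the products $g_j'g_k$ are Lipschitz. We do not need this.

Let $\Phi(z,y)$ be the value at time $1$ of the solution of $\dot\phi=-\ii\sum_jz_jg_j(\phi)$, $\phi(0)=y$, and set
\[
G(z,y)=\Phi(z,y)-y,\qquad H(z,y)=G(z,y)+\ii\sum_{j=1}^mz_jg_j(y).
\]
By the definition of the Marcus integral, \eqref{NLS} stands for
\[
\dd u=\ii[\Delta u-F(u)]\dd t+\int_BG(z,u(t-))\,\tilde N(\dd t,\dd z)+\int_BH(z,u(t))\,\nu(\dd z)\dd t .
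\]

\begin{lemma}\label{marcus}
For $z\in B$ and $x,y\in\CC$ we have $G(z,0)=H(z,0)=0$ and
\begin{gather}
|y+G(z,y)|=|y|,\qquad 2\operatorname{Re}\big(\bar yH(z,y)\big)+|G(z,y)|^2=0,\label{cancel}\\
|G(z,x)-G(z,y)|\le C|z||x-y|,\qquad |H(z,x)-H(z,y)|\le C|z|^2|x-y|.\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
Fix $z$ and let $\theta(y)=\sum_jz_j\tilde g_j(|y|^2)$. The function $t\mapsto e^{-\ii t\theta(y)}y$ has constant modulus, so it solves the equation defining $\Phi$. Hence
\[
G(z,y)=\big(e^{-\ii\theta(y)}-1\big)y,\qquad H(z,y)=\big(e^{-\ii\theta(y)}-1+\ii\theta(y)\big)y,
\]
which gives \eqref{cancel}. The map $y\mapsto\theta(y)y$ is Lipschitz with constant $\delta=\sqrt m\,\ell|z|$. Therefore $|\theta|\le\delta$ and
\[
|y|\,|\theta(x)-\theta(y)|=|\theta(x)x-\theta(y)y-\theta(x)(x-y)|\le2\delta|x-y| .
\]
For any $\psi\in C^1(\RR;\CC)$ it follows that
\[
|\psi(\theta(x))x-\psi(\theta(y))y|\le\Big(\max_{[-\delta,\delta]}|\psi|+2\delta\max_{[-\delta,\delta]}|\psi'|\Big)|x-y| .
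\]
The bracket is at most $3\delta$ for $\psi(s)=e^{-\ii s}-1$, and at most $3\delta^2$ for $\psi(s)=e^{-\ii s}-1+\ii s$.
\end{proof}

For $I=[t_0,t_1]$ let $\Lambda_If(t)=\int_{t_0}^tS_{t-s}f(s)\,\dd s$, $t\in I$. We omit the subscript when $t_0=0$. The integral is taken in the Sobolev space $H^{-1}(\RR^n)$, which contains $L^2$, $L^{q'}$ and $L^{r'}$. The Strichartz estimates for the admissible pairs $(\infty,2)$, $(q,q)$ and $(p,r)$ read as follows.

\begin{proposition}[{\cite[Theorem 2.3.3]{Caz}}]\label{strichartz}
Let $Z$ be one of the spaces $L^1(I;L^2)$, $L^{q'}(I\times\RR^n)$, $L^{p'}(I;L^{r'})$. If $\phi\in L^2$ and $f\in Z$, then $\Lambda_If\in C(I;L^2)$ and, with $C$ independent of $I$,
\[
\|S_{\cdot-t_0}\phi\|_{X_I}\le C\|\phi\|_2,\qquad \|\Lambda_If\|_{X_I}\le C\|f\|_Z .
\]
\end{proposition}

We recall two facts about $M(t)=\int_0^t\int_B\eta(s,z)\,\tilde N(\dd s,\dd z)$, where $\eta$ is predictable with values in a separable Hilbert space and $\EE\int_0^T\int_B\|\eta\|^2\nu(\dd z)\dd s<\infty$. The first is the inequality of Novikov, Bichteler--Jacod and Kunita, see \cite{MR}: for $2\le\gamma<\infty$,
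\begin{equation}\label{kunita}
\EE\sup_{t\le T}\|M(t)\|^\gamma\le C_\gamma J_\gamma(\|\eta\|),
\end{equation}
where, for a non-negative function $f(\omega,s,z)$,
\[
J_\gamma(f)=\EE\Big(\int_0^T\!\!\int_Bf^2\,\nu(\dd z)\dd s\Big)^{\gamma/2}+\EE\int_0^T\!\!\int_Bf^\gamma\,\nu(\dd z)\dd s .
\]
The second is It\^o's formula for the squared norm, see \cite{Metivier}. If $Y(t)=Y(0)+\int_0^tb(s)\,\dd s+M(t)$, with $Y(0)$ $\cF_0$-measurable and $b$ progressively measurable and pathwise integrable, then
\begin{equation}\label{ito}
\dd\|Y\|^2=\Big(2\langle Y,b\rangle+\int_B\|\eta\|^2\nu(\dd z)\Big)\dd t+\int_B\big(\|Y(t-)+\eta\|^2-\|Y(t-)\|^2\big)\tilde N(\dd t,\dd z).
\end{equation}

Let $\cM$ be the Banach space of adapted c\`adl\`ag $L^2$-valued processes on $[0,T]$ with finite norm $(\EE\sup_{t\le T}\|u(t)\|_2^p)^{1/p}$. For $u\in\cM$, by \eqref{lip}, the formula
\[
\Psi(u)(t)=S_t\int_0^t\!\!\int_BS_{-s}G(z,u(s-))\,\tilde N(\dd s,\dd z)+\int_0^t\!\!\int_BS_{t-s}H(z,u(s))\,\nu(\dd z)\dd s
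\]
defines an adapted c\`adl\`ag $L^2$-valued process, and $\Psi(0)=0$.

\begin{definition}\label{def}
Let $\rho\le T$ be a stopping time. A \emph{mild solution of \eqref{NLS} on $[0,\rho]$} is a process $u\in\cM$ such that, almost surely, $u\in L^p(0,\rho;L^r)$ and
\begin{equation}\label{mild}
u(t)=S_tu_0-\ii\Lambda F(u)(t)+\Psi(u)(t)\qquad\text{for all }t\in[0,\rho].
\end{equation}
It is \emph{global} if $\rho=T$.
\end{definition}

A local mild solution in the sense of \cite[Definition 2.3]{BLZ}, stopped at any of its approximating stopping times, satisfies this definition. So Theorem \ref{main}(i) contains the uniqueness asserted in \cite{BLZ}.

\begin{proposition}\label{stoch}
Let $u,v\in\cM$, let $\tau\le T$ be a stopping time and let $2\le\gamma<\infty$. Then
\begin{align}
\EE\sup_{t\le\tau}\|\Psi(u)(t)-\Psi(v)(t)\|_2^\gamma&\le C_\gamma\,\EE\int_0^\tau\|u-v\|_2^\gamma\,\dd s,\label{psi-sup}\\
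\EE\|\Psi(u)-\Psi(v)\|_{X_\tau}^q&\le C\,\EE\int_0^\tau\|u-v\|_2^q\,\dd s.\label{psi-X}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{lip} and Proposition \ref{strichartz}, the difference of the terms containing $H$ has $X_\tau$ norm at most $C\int_0^\tau\|u-v\|_2\,\dd s$. By H\"older's inequality it obeys both bounds.

On $[0,\tau]$ the difference of the terms containing $G$ equals $S_tM(t)$, where $M$ is the integral of
\[
\eta(s,z)=1_{\{s\le\tau\}}S_{-s}\big[G(z,u(s-))-G(z,v(s-))\big].
\]
From \eqref{lip}, H\"older's inequality and $|z|^\gamma\le|z|^2$ we get $J_\gamma(\|\eta\|_2)\le C_\gamma\EE\int_0^\tau\|u-v\|_2^\gamma\,\dd s$. Since $S_t$ is unitary, \eqref{kunita} proves \eqref{psi-sup}. For \eqref{psi-X} it remains to show
\begin{equation}\label{diag}
\EE\int_0^T\|S_tM(t)\|_q^q\,\dd t\le CJ_q(\|\eta\|_2).
\end{equation}
Let $P_d$ be the orthogonal projection onto the span of the first $d$ elements of an orthonormal basis of $L^2$ consisting of Schwartz functions. For fixed $(t,x)$, by linearity,
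\[
(S_tP_dM(t))(x)=\int_0^t\!\!\int_B(S_tP_d\eta(s,z))(x)\,\tilde N(\dd s,\dd z).
\]
We apply in turn the scalar case of \eqref{kunita}, Minkowski's inequality in $L^{q/2}([0,T]\times\RR^n)$ together with Tonelli's theorem, and Proposition \ref{strichartz}:
\begin{align*}
\EE\int_0^T\|S_tP_dM(t)\|_q^q\,\dd t&\le C\int_0^T\!\!\int_{\RR^n}J_q\big(|(S_tP_d\eta)(x)|\big)\,\dd x\,\dd t\\
&\le CJ_q\big(\|S_\cdot P_d\eta\|_{[0,T]}\big)\le CJ_q(\|\eta\|_2).
\end{align*}
As $d\to\infty$, $S_tP_dM(t)\to S_tM(t)$ in $L^2$. The function $\|\cdot\|_q$ is lower semicontinuous on $L^2$, so Fatou's lemma gives \eqref{diag}.
\end{proof}

\section{An equation with truncated amplitude}

For $k\in\mathbb N\cup\{\infty\}$ put $F_k(y)=\lambda\min(|y|,k)^{2\sigma}y$ and consider
\begin{equation}\label{trunc}
u(t)=S_tu_0-\ii\Lambda F_k(u)(t)+\Psi(u)(t).
\end{equation}
We call $k$ the \emph{level}. Level $\infty$ is the original equation \eqref{mild}, and we set $\infty^{-\kappa}=0$. The next lemma is the deterministic inequality on which the proof rests.

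\begin{lemma}\label{key}
There is $c\ge1$ such that for all $k\le l\le\infty$, all $h>0$, all compact intervals $I$ and all $u,v\in X_I$,
\begin{multline*}
\big\|\Lambda_I\big(F_k(u)-F_l(v)\big)\big\|_{X_I}\le c\,h^{2\sigma}\int_I\|u-v\|_2\,\dd t\\
+c\,h^{-\kappa}\big(\|u\|_I+\|v\|_I\big)^{4/n}\|u-v\|_I+c\,k^{-\kappa}\|v\|_I^{1+4/n}.
\end{multline*}
\end{lemma}

\begin{proof}
The function $F_k$ is continuous, and off the circle $|y|=k$ its real derivative has norm at most $(2\sigma+1)|\lambda|\min(|y|,k)^{2\sigma}$. Thus $|F_k(u)-F_k(v)|\le C(|u|+|v|)^{2\sigma}|u-v|$. Moreover,
\[
|F_k(v)-F_l(v)|\le|\lambda|\,|v|^{2\sigma+1}1_{\{|v|>k\}}\le|\lambda|\,k^{-\kappa}|v|^{1+4/n}.
\]
By \eqref{split}, the function $f=F_k(u)-F_l(v)$ therefore satisfies $|f|\le C(f_1+f_2)$, where
\[
f_1=h^{2\sigma}|u-v|,\qquad f_2=h^{-\kappa}(|u|+|v|)^{4/n}|u-v|+k^{-\kappa}|v|^{1+4/n}.
\]
Apply Proposition \ref{strichartz} to $f1_{\{f_1\ge f_2\}}$ in $L^1(I;L^2)$ and to $f1_{\{f_1<f_2\}}$ in $L^{q'}(I\times\RR^n)$. Since $1/q'=(1+4/n)/q$, H\"older's inequality completes the proof.
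\end{proof}

We enlarge $c$, if necessary, so that it also exceeds the constant in Proposition \ref{strichartz}.

\begin{proposition}\label{approx}
For each finite $k$, equation \eqref{trunc} has a solution $u_k\in\cM$ on $[0,T]$. Almost surely $u_k\in X_T$ and $\|u_k(t)\|_2=\mu$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $\Gamma(u)$ be the right-hand side of \eqref{trunc}. The map $F_k$ is Lipschitz on $L^2$ and vanishes at $0$. Together with \eqref{psi-sup}, this shows that $\Gamma$ maps $\cM$ into itself and
\[
\EE\sup_{s\le t}\|\Gamma(u)(s)-\Gamma(v)(s)\|_2^p\le C_k\int_0^t\EE\|u(s)-v(s)\|_2^p\,\dd s,\qquad t\le T.
\]
So the iterate $\Gamma^j$ has Lipschitz constant at most $((C_kT)^j/j!)^{1/p}$, and $\Gamma$ has a fixed point $u_k$. Its paths lie in $X_T$ by Proposition \ref{strichartz} with $Z=L^1(0,T;L^2)$ and by \eqref{psi-X}.

The process $Y(t)=S_{-t}u_k(t)$ has the form required in \eqref{ito}, with
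\[
b(t)=S_{-t}\Big(-\ii F_k(u_k(t))+\int_BH(z,u_k(t))\,\nu(\dd z)\Big),\qquad \eta(t,z)=S_{-t}G(z,u_k(t-)).
\]
Now $S_{-t}$ is unitary and $\langle u_k,\ii F_k(u_k)\rangle=0$. Hence both terms on the right of \eqref{ito} vanish by \eqref{cancel}.
\end{proof}

The next estimate gives convergence when $k$ and $l$ are large, and uniqueness when $k=l=\infty$.

\begin{proposition}\label{stability}
Let $k\le l\le\infty$ and let $\rho\le T$ be a stopping time. Suppose that $u,v\in\cM$ have paths in $X_\rho$ and solve \eqref{trunc} on $[0,\rho]$ at the levels $k$ and $l$ respectively. For $R>0$ put
\[
\tau_R=\rho\wedge\inf\big\{t\ge0:\|u\|_{[0,t\wedge\rho]}+\|v\|_{[0,t\wedge\rho]}\ge R\big\},\qquad\inf\emptyset=\infty .
\]
Then $\EE\|u-v\|_{X_{\tau_R}}^q\le C_R\,k^{-\kappa q}$.
\end{proposition}

\begin{proof}
The process in the definition of $\tau=\tau_R$ is adapted and continuous. So $\tau$ is a stopping time and $\|u\|_{[0,\tau]}+\|v\|_{[0,\tau]}\le R$. Subtract the two equations and apply Lemma \ref{key} on $[0,t\wedge\tau]$, with $h$ chosen so that $c\,h^{-\kappa}R^{4/n}=\frac12$. The middle term is finite and is absorbed by the left-hand side:
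\[
\tfrac12\|u-v\|_{X_{t\wedge\tau}}\le c\,h^{2\sigma}\int_0^{t\wedge\tau}\|u-v\|_2\,\dd s+c\,k^{-\kappa}R^{1+4/n}+\|\Psi(u)-\Psi(v)\|_{X_{t\wedge\tau}} .
\]
By \eqref{psi-X}, the function $\varphi(t)=\EE\|u-v\|_{X_{t\wedge\tau}}^q$ satisfies
\[
\varphi(t)\le C_R\,k^{-\kappa q}+C_R\,\EE\int_0^{t\wedge\tau}\|u-v\|_2^q\,\dd s\le C_R\,k^{-\kappa q}+C_R\int_0^t\varphi(s)\,\dd s .
\]
The middle expression is bounded on $[0,T]$ because $u,v\in\cM$ and $q<p$. Hence Gronwall's lemma applies.
\end{proof}

\section{Existence and uniqueness of the global solution}

We first bound the solutions $u_k$ of Proposition \ref{approx} uniformly in $k$.

\begin{proposition}\label{uniform}
For every finite $k$, with $C$ independent of $k$ and $u_0$,
\begin{equation}\label{unif}
\EE\big[\|u_k\|_{[0,T]}^q\,\big|\,\cF_0\big]\le C\big(\mu^q+\mu^{q+\beta}\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_k$, $w=\Psi(u)$ and $K=\mu+\sup_{t\le T}\|w(t)\|_2$. We claim that almost surely
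\begin{equation}\label{pathwise}
\|u\|_{[0,T]}^q\le C\big(\|w\|_{[0,T]}^q+K^q+K^{q+\beta}\big).
\end{equation}
Fix a path. We may assume $K>0$, since otherwise $u=0$. On any interval $I=[t_0,t_1]\subset[0,T]$, equation \eqref{trunc} gives
\[
u=w+S_{\cdot-t_0}\big(u(t_0)-w(t_0)\big)-\ii\Lambda_IF_k(u).
\]
By conservation of mass, Proposition \ref{strichartz} and Lemma \ref{key} with $v=0$,
\begin{equation}\label{local}
\|u\|_I\le\|w\|_I+cK+cKh^{2\sigma}|I|+c\,h^{-\kappa}\|u\|_I^{1+4/n}.
\end{equation}
Put $A=4cK$ and choose $h$ so that $c\,h^{-\kappa}A^{4/n}=\frac14$. Then $h^{2\sigma}=CK^\beta$, because $\beta=8\sigma/(n\kappa)$.

If $\|u\|_I=A$, then \eqref{local} reduces to $2\le4\|w\|_I/A+h^{2\sigma}|I|$. One of these two summands is at least $1$, and so
\[
\|u\|_I^q=A^q\le4^q\|w\|_I^q+A^qh^{2\sigma}|I| .
\]
Divide $[0,T]$ into finitely many consecutive intervals with $\|u\|_I=A$ and a last one with $\|u\|_I\le A$. This is possible since $u\in X_T$. Summing over the intervals, we obtain
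\[
\|u\|_{[0,T]}^q\le4^q\|w\|_{[0,T]}^q+A^qh^{2\sigma}T+A^q,
\]
which is \eqref{pathwise}.

Now apply Proposition \ref{stoch} with $v=0$ and the stopping time $\tau=T1_{\Omega_0}$, where $\Omega_0\in\cF_0$ is any event on which $\mu$ is bounded. Since $\|u(s)\|_2=\mu$, this yields
\[
\EE\big[\|w\|_{[0,T]}^q\,\big|\,\cF_0\big]\le C\mu^q,\qquad \EE[K^\gamma\,|\,\cF_0]\le C_\gamma\mu^\gamma\quad(\gamma\ge2).
\]
Taking the conditional expectation of \eqref{pathwise} gives \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Convergence.} By \eqref{unif} and the conditional Chebyshev inequality,
\[
\sup_k\PP\big(\|u_k\|_{[0,T]}\ge R/2\big)\le\varepsilon(R):=\EE\min\big\{1,\,CR^{-q}(\mu^q+\mu^{q+\beta})\big\},
\]
and $\varepsilon(R)\to0$ as $R\to\infty$ by dominated convergence. For finite $k\le l$ and $\delta>0$, Proposition \ref{stability} with $\rho=T$ gives
\[
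\PP\big(\|u_k-u_l\|_{X_T}>\delta\big)\le2\varepsilon(R)+C_R\,\delta^{-q}k^{-\kappa q}.
\]
Choosing first $R$ and then $k$ large, we see that $(u_k)$ is Cauchy in probability for the norm of $X_T$. By the Borel--Cantelli lemma, a subsequence converges almost surely in $X_T$. Its limit $u$ is adapted and c\`adl\`ag and satisfies (ii), so $u\in\cM$.

By the conditional Fatou lemma, \eqref{unif} holds for $u$. By \eqref{interp} and (ii),
\[
\|u\|_{L^p(0,T;L^r)}^p\le\mu^{p-q}\|u\|_{[0,T]}^q .
\]
Hence the paths of $u$ lie in $L^p(0,T;L^r)$, and (iii) holds.

\emph{Step 2. The limit is a solution.} Along the subsequence, $\Lambda F_k(u_k)\to\Lambda F(u)$ in $X_T$ almost surely, by Lemma \ref{key} with $l=\infty$ and $h=1$. Also $\EE\|\Psi(u_k)-\Psi(u)\|_{X_T}^q\to0$ by \eqref{psi-X} and dominated convergence, since $\|u_k-u\|_2\le2\mu$ and $\EE\mu^q<\infty$. Passing to the limit in \eqref{trunc}, we find that $u$ is a global mild solution.

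\emph{Step 3. Uniqueness.} Let $v$ be a mild solution on $[0,\rho]$. We have $\|F(v)\|_{r'}=|\lambda|\,\|v\|_r^{r-1}$, and $(r-1)p'\le p$ because $r\le p$. So $F(v)\in L^{p'}(0,\rho;L^{r'})$ almost surely. By \eqref{mild}, Proposition \ref{strichartz} and \eqref{psi-X}, the paths of $v$ lie in $X_\rho$. Proposition \ref{stability} with $k=l=\infty$ now shows that, almost surely, $u=v$ on $[0,\tau_R]$ for every $R\in\mathbb N$. On almost every path $\tau_R=\rho$ for large $R$. This proves (i).
\end{proof}

Finally, standing waves show that the moment condition in Theorem \ref{main}(iii) cannot be weakened.

\begin{proposition}\label{sharp}
Let $\lambda<0$, $0<\sigma<2/n$ and $g_1=\dots=g_m=0$. There is $c_0>0$ with the following property. For every $\cF_0$-measurable $\mu>0$ with $\EE\mu^p<\infty$, there is an $\cF_0$-measurable $u_0$ with $\|u_0\|_2=\mu$ whose solution satisfies
\[
\|u\|_{L^p(0,T;L^r)}^p=c_0\,T\mu^{p+\beta}.
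\]
In particular, \eqref{class} fails for this $u_0$ if $\EE\mu^{p+\beta}=\infty$.
\end{proposition}

\begin{proof}
For these $\lambda$ and $\sigma$ the equation $\Delta Q-\lambda|Q|^{2\sigma}Q=Q$ has a non-zero solution $Q\in H^1(\RR^n)\subset L^r$, see \cite[Section 8.1]{Caz}. For $a>0$ the function
\[
u(t,x)=e^{\ii a^2t}a^{1/\sigma}Q(ax)
\]
solves \eqref{NLS}. Since $\frac1\sigma-\frac n2=\frac2\beta$ and $\frac n2-\frac nr=\frac2p$,
\[
\|u(t)\|_2=a^{2/\beta}\|Q\|_2,\qquad \|u(t)\|_r^p=a^{2(p+\beta)/\beta}\|Q\|_r^p .
\]
Take $a=(\mu/\|Q\|_2)^{\beta/2}$. Then $u$ is a global mild solution with $\|u_0\|_2=\mu$, and it is the only one by Theorem \ref{main}(i). The claim follows with $c_0=\|Q\|_r^p/\|Q\|_2^{p+\beta}$.
\end{proof}

\begin{remark}
For an explicit example take $n=\sigma=1$ and $\lambda=-2$, so that $r=4$, $p=8$ and $\beta=4$. The solution $u=a\,e^{\ii a^2t}/\cosh(ax)$ has $\|u_0\|_2^8=16a^4$ and $\|u\|_{L^8(0,T;L^4)}^8=\frac{16}9Ta^6$. If $a$ is $\cF_0$-measurable with density $5a^{-6}$ on $[1,\infty)$, the first quantity has finite expectation and the second does not.
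\end{remark}

\end{document}
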